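\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\iset}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conf}[1]{\textsf{C#1}}
\newcommand{\RayWalk}{\textsc{RayWalk}\xspace}
\newcommand{\PtEnc}{\textsc{PtEnc}\xspace}
\newcommand{\RangeRep}{\textsc{RangeRep}\xspace}
\newcommand{\CornerEnc}{\textsc{CornerEnc}\xspace}
\newcommand{\BoxInt}{\textsc{BoxInt}\xspace}
\newcommand{\CorePair}{\textsc{CorePair}\xspace}
\newcommand{\CoreSplit}{\textsc{CoreSplit}\xspace}
\DeclareMathOperator{\polylog}{polylog}

\title{Tight Bounds for Finding Pairwise Intersections\\ of Boxes in a Query Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

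\begin{document}
\maketitle

\begin{abstract}
  We study how to store $n$ axis-parallel boxes in $\mathbb{R}^d$ so that the $k$ pairs of
  boxes that meet inside an axis-parallel query box can be listed quickly. For $d=2$, we give
  a data structure of size $O(n\log n/\log\log n)$ with $O(\log n+k)$ query time. Both bounds
  are optimal on a pointer machine, which closes the gap left by the $O(n\log n)$-size
  structure of Oh and Ahn. On a word RAM, we obtain size $O(n\log^\eps n)$ and query time
  $O(\log n/\log\log n+k)$. For any constants $d\geq 3$ and $0<\delta<1$, we give a data
  structure of size $O(n^{1+\delta}\log^{d-3}n)$ with $O(n^{1-\delta}\log^{d-3}n+k)$ query
  time. The best previous structure has size $O(n^{1+(d-2)\delta}\log n)$ and query time
  $O((n^{1-\delta}+k)\log^{d-1}n)$. Thus the exponent of the size no longer grows with the
  dimension. We show that the exponent $1+\delta$ is optimal on a pointer machine for every
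  $d\geq 3$ and every $\delta$.
\end{abstract}

\section{Introduction}
In a classical range searching problem, whether an object belongs to the answer depends on that
object and the query alone. This paper concerns a problem in which the answer consists of pairs
of objects.
\begin{quote}
  Store a set $\iset$ of $n$ closed axis-parallel boxes in $\mathbb{R}^d$ so that, for a closed
  axis-parallel query box $Q$, we can list the pairs of distinct members $S,S'$ of $\iset$ for
  which $S\cap S'\cap Q$ is nonempty.
\end{quote}
Such a query asks, for example, for the overlapping components in a window of a layout, or for
the conflicting reservations in a region of space and time. Storing all intersections may take
quadratic space. Retrieving all boxes that meet $Q$ may take linear time although no two of them
meet each other. The question is how much space is needed for a given query time.

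\paragraph{Previous Work.}
Let $k$ be the number of reported pairs. The case of orthogonal segments in the plane was
studied by Gupta~\cite{Gupta} and by Rahul et al.~\cite{Rahul}, who reached size $O(n\log n)$
and query time $O(\log n+k)$. For rectangles, de Berg, Gudmundsson and Mehrabi~\cite{BGM}
obtained size $O(n\log n)$ and query time $O((1+k)\log n)$. In $\mathbb{R}^3$, they obtained
size $O(n\sqrt n\log n)$ and query time $O((\sqrt n+k)\log^2 n)$.

To our knowledge, the best bounds to date are due to Oh and Ahn~\cite{OA}. Their planar
structure has size $O(n\log n)$ and query time $O(\log n+k)$. They point out that the problem
contains orthogonal range reporting, as one sees by doubling every input point. Hence, on a
pointer machine, their query time is optimal, and query time $O(\polylog n+k)$ requires size
$\Omega(n\log n/\log\log n)$ by a theorem of Chazelle~\cite{ChaLB}. For $d\geq3$ and
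$1/d\leq\delta<1$, they give size $O(n^{1+(d-2)\delta}\log n)$ and query time
$O((n^{1-\delta}+k)\log^{d-1}n)$. This size is more than quadratic once $\delta\geq1/(d-2)$.

Polynomial trade-offs are known for some related problems. Afshani and Nielsen~\cite{AN} proved
that a pointer machine which stores sets of total size $n$, and lists the intersection of any
two of them in $T+O(k)$ time, needs size $n^{2-o(1)}/T$. Chan, Rahul and Xue~\cite{CRX} reduced
set intersection queries to range closest-pair queries in $\mathbb{R}^3$. Esmailpour, Hu and
Sintos~\cite{EHS} gave trade-offs for range counting and emptiness on the result of an equality
join.

\paragraph{Our Result.}
We improve both theorems of Oh and Ahn. In the table, $0<\eps,\delta<1$ are arbitrary constants.
Our structures work on a pointer machine unless they are marked RAM.
\begin{center}
\begin{tabular}{llll}
  \hline
  & Size & Query time & \\ \hline
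  $d=2$ & $O(n\log n)$ & $O(\log n+k)$ & \cite{OA}\\
  & $O(n\log n/\log\log n)$ & $O(\log n+k)$ & Theorem~\ref{thm:planar}\\
  $d=2$, RAM & $O(n\log^\eps n)$ & $O(\log n/\log\log n+k)$ & Theorem~\ref{thm:ram}\\
  & $O(n)$ & $O(\log n/\log\log n+k\log^\eps n)$ & Theorem~\ref{thm:ram}\\ \hline
  $d\geq3$ & $O(n^{1+(d-2)\delta}\log n)$ & $O((n^{1-\delta}+k)\log^{d-1}n)$
    & \cite{OA}, $\delta\geq1/d$\\
  & $O(n^{1+\delta}\log^{d-3}n)$ & $O(n^{1-\delta}\log^{d-3}n+k)$ & Theorem~\ref{thm:high}\\
  & $\Omega(n^{1+\delta-\eps})$ & $O(n^{1-\delta}+k)$ & Theorem~\ref{thm:lower}\\ \hline
\end{tabular}
\end{center}

Theorem~\ref{thm:planar} matches the lower bounds above, so it settles the planar problem on a
pointer machine. The main step concerns the pairs that meet on a side of $Q$. Oh and Ahn use a
segment tree of size $O(n\log n)$ for such pairs. We find them in linear space, using the places
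where two bottom sides are consecutive on a vertical line.

For $d=3$, Theorem~\ref{thm:high} removes all logarithmic factors from the earlier bounds. For
$d\geq4$, it saves a polynomial factor in size. For instance, with $\delta=1/2$ the size drops
from about $n^{d/2}$ to about $n^{3/2}$. The structure of Oh and Ahn pays a factor of $n^\delta$
for each dimension beyond the second. We first simplify the condition on every axis at no
asymptotic cost, and then pay this factor only once. Theorem~\ref{thm:lower} shows that it must
be paid once. That theorem is the set intersection bound of Afshani and Nielsen transferred to
boxes, and we include a short direct proof. As in~\cite{OA}, we do not optimize the
preprocessing time.

\medskip
Throughout the paper, $k$ is the output size of the query $Q$, and $K$ is the output size of the
subproblem at hand. Boxes may be degenerate and may coincide. We remove such degeneracies by the
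following standard reduction.

\begin{observation}[\textsf{Rank Space}]\label{obs:rank}
  With $O(n)$ extra space and $O(\log n)$ extra query time, we may assume that on each axis the
  endpoints of the input boxes are the distinct numbers $2,4,\ldots,4n$, and the endpoints of
  $Q$ are odd numbers in $[1,4n+1]$.
\end{observation}
\begin{proof}
  Sort the $2n$ endpoints on an axis, with lower endpoints before upper endpoints in a tie, and
  move the $i$th one to $2i$. Replace a query interval $[\alpha,\beta]$ with $[2i+1,2j+1]$,
  where $i$ endpoints are less than $\alpha$ and $j$ endpoints are at most $\beta$. Two
  intervals meet after this change exactly when they met before. The same holds for three
  intervals, because pairwise intersecting intervals have a common point.
\end{proof}

We also use the fact that a point of $Q$ lies in at most $k+1$ input boxes, since any two boxes
containing it form an output pair.

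\section{Planar Case}\label{sec:planar}
In this section, $\iset$ is a set of $n$ rectangles in rank space, and $q_0$ is the lower left
corner of $Q$.

\subsection{Configurations of an Output Pair}
The \emph{anchor} of an output pair is the lower left corner of $S\cap S'\cap Q$. Each coordinate
of the anchor is the largest of three distinct numbers, so it comes from exactly one of $S$,
$S'$ and $Q$. This gives the following classification.

\begin{observation}[\textsf{Five Configurations of Anchors}]\label{obs:config}
  A pair is in the output if and only if its rectangles can be named $S$ and $S'$ so that one of
  the following holds.
  \begin{itemize}
  \item \conf1. Both $S$ and $S'$ contain $q_0$.
  \item \conf2. The lower left corner of $S$ lies in $S'\cap Q$.
  \item \conf3. The left side of $S$ crosses the bottom side of $S'$ at a point of $Q$.
  \item \conf4. The bottom side of $S$ crosses the left side of $Q$ at a point of $S'$.
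  \item \conf5. The left side of $S$ crosses the bottom side of $Q$ at a point of $S'$.
  \end{itemize}
  In each case, the point mentioned is the anchor. Thus the configuration of a pair is unique,
  and so is the naming, except in \conf1.
\end{observation}

\subsection{Reporting \conf1-, \conf2- and \conf3-pairs}
\subsubsection{Data Structures}

\paragraph{Point Enclosure and Range Reporting: {\mdseries\PtEnc} and {\mdseries\RangeRep}.}
We use two pointer machine structures of Chazelle~\cite{ChaFS}. \PtEnc stores $N$ rectangles in
$O(N)$ space and lists those containing a query point in $O(\log N+K)$ time. \RangeRep stores
$N$ points in $O(N\log N/\log\log N)$ space and lists those in a query rectangle in
$O(\log N+K)$ time.

\paragraph{Walking along a Ray: {\mdseries\RayWalk}.}
We need Chazelle's hive-graph~\cite{ChaFS} in the following form.

\begin{lemma}\label{lem:hive}
  Any $N$ pairwise disjoint segments of the form $[a,b)\times\{y\}$ can be cut, at
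  $x$-coordinates of endpoints, into at most $3N$ pieces of the same form with the following
  property. Each piece consists of at most two subsegments, and the upward rays leaving one
  subsegment all hit the same piece next, or all hit nothing.
\end{lemma}
\begin{proof}
  Process the segments from top to bottom, and maintain the partition of the $x$-axis according
  to the lowest piece so far. If $c$ breakpoints of this partition lie in the interior of the
  $x$-range of the next segment, cut the segment at every second one. Each new piece then has at
  most one of them in its interior. This makes $\lfloor c/2\rfloor$ cuts, removes the other
  $\lceil c/2\rceil$ breakpoints from the partition, and adds at most two. Hence there are at
  most $2N$ cuts in total.
\end{proof}

We give each subsegment a pointer to the piece above it. Once we know the first piece hit by an
upward ray, we can list the segments on the ray in order, in constant time each, and stop
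whenever we wish. For an arbitrary ray, the first piece is found by planar point location, which
takes $O(N)$ space and $O(\log N)$ time~\cite{ST}. We call this structure \RayWalk and use it in
all four axis directions. Sides of rectangles are made half-open by dropping their right or upper
endpoints. Since coordinates are distinct, none of our rays passes through a dropped endpoint.

\paragraph{Enclosure of an Input Corner: {\mdseries\CornerEnc}.}
Oh and Ahn store $O(\log n)$ starting positions with each point whose enclosing rectangles may be
needed. We use the same idea on a tree of larger degree.

\begin{lemma}\label{lem:corner}
  There is a data structure of size $O(n\log n/\log\log n)$ that, given a pointer to a rectangle
  of $\iset$, lists the rectangles containing its lower left corner in $O(1+K)$ time.
\end{lemma}
\begin{proof}
  Build a tree of degree at most $\Delta$ and height $O(\log_\Delta n)$ whose leaves are the $2n$
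  input $x$-coordinates in order. Let $H(u)$ be the set of coordinates below a node $u$. For a
  rectangle $S$, let $v$ be the lowest common ancestor of its two $x$-coordinates. Consider each
  child $u$ of $v$ such that the $x$-range of $S$ meets $H(u)$. This range contains the smallest
  or the largest element of $H(u)$. We put $S$ in a set $R(u)$ if the range contains the smallest
  element, and in a set $L(u)$ otherwise. These sets have total size at most $\Delta n$.

  Let $p$ be the lower left corner of an input rectangle. Every rectangle containing $p$ occurs
  in exactly one of the sets $R(u)$ and $L(u)$ along the path to the $x$-coordinate of $p$. For a
  node $u$ on this path, a rectangle of $R(u)$ contains $p$ exactly when the rightward ray from
  $p$ hits its right side. The symmetric statement holds for $L(u)$.

  We build \RayWalk on the right sides of each $R(u)$ and on the left sides of each $L(u)$. For
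  each $p$, we store a list of the first pieces hit by its rays, omitting the rays that hit
  nothing. Walking from these pieces takes $O(1+K)$ time. The size is
  $O(\Delta n+n\log_\Delta n)$, and we choose $\Delta=1+\lceil\sqrt{\log n}\,\rceil$.
\end{proof}

\subsubsection{Query Algorithms}

\paragraph{Reporting \conf1-pairs of $Q$.}
We find the at most $k+1$ rectangles containing $q_0$ with \PtEnc, and report all pairs of them.
This takes $O(\log n+k)$ time.

\paragraph{Reporting \conf2-pairs of $Q$.}
We build \RangeRep on those lower left corners that lie in a second rectangle. For each such
corner in $Q$, we query \CornerEnc and pair the owner of the corner with every other rectangle
found. Each of these corners yields at least one pair, so the time is $O(\log n+k)$.

\paragraph{Reporting \conf3-pairs of $Q$.}
A \emph{crossing} is a common point of the left side of one rectangle and the bottom side of
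another. The crossings in $Q$ correspond one-to-one to the \conf3-pairs. Following~\cite{BGM,OA},
we trim each left or bottom side that has a crossing to the part between its two extreme
crossings, called its \emph{stretch}. We build \RangeRep on the endpoints of the stretches. We
also build \RayWalk, in both directions, on the left sides and on the bottom sides. Each endpoint
of a stretch stores the piece at which a walk along that stretch begins.

We first find the endpoints in $Q$. There are $O(k)$ of them, because each is a crossing in $Q$
and a crossing lies on only two stretches. For each stretch with an endpoint in $Q$, we walk from
one such endpoint until we leave $Q$ or the stretch. Every step finds a crossing in $Q$. A walk
along a vertical stretch reports all crossings it finds. A walk along a horizontal stretch reports
only those whose vertical stretch has no endpoint in $Q$.

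For each remaining crossing in $Q$, neither stretch has an endpoint in $Q$. So both stretches
\emph{span} $Q$, that is, each passes through two opposite sides of $Q$. Conversely, a spanning
vertical stretch and a spanning horizontal stretch meet in $Q$. They belong to different
rectangles, because the lower left corner of a rectangle lies on neither of its stretches.

We store the vertical stretches of positive length in another \RayWalk, and walk along the bottom
side of $Q$. Each stretch we meet spans $Q$ or has its upper endpoint in $Q$, and at most $k$ are
of the second kind. Thus in $O(\log n+k)$ time we find one spanning vertical stretch or learn that
there is none. We do the same for the horizontal stretches. Only if both kinds exist do we finish
the two walks and report all pairs of a spanning vertical and a spanning horizontal stretch. In
that case there are at most $k$ of each kind, so the total time is $O(\log n+k)$.

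\subsection{Reporting \conf4- and \conf5-pairs}
By symmetry, it suffices to treat \conf4. Let $\lambda$ be the left side of $Q$. We would like to
sweep $\lambda$ upwards, but it may cross many rectangles that belong to no output pair. Listing
in advance the parts of bottom sides that lie in other rectangles does not help, as there can be
$\Theta(n^2)$ such parts. It turns out that a local condition tells us where to resume the sweep.

\paragraph{Data Structures.}
We build the upward \RayWalk on all horizontal sides of the rectangles.

\begin{definition}
  A subsegment from Lemma~\ref{lem:hive} is a \emph{trigger} if it lies on a bottom side and the
  piece it points to also lies on a bottom side.
\end{definition}

There are $O(n)$ triggers, and they are pairwise disjoint. We store them in a second \RayWalk.
Each trigger keeps a pointer to the piece containing it in the first one.

\begin{lemma}\label{lem:trigger}
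  At most $k+1$ triggers meet $\lambda$.
\end{lemma}
\begin{proof}
  Consider a trigger on $\lambda$ other than the highest one, and let it lie on the bottom side of
  $S'$. The next horizontal side above it on $\lambda$ is the bottom side of some rectangle $S$.
  The top side of $S'$ is higher still, so $(S,S')$ is a \conf4-pair. Different triggers on
  $\lambda$ have different rectangles $S'$, and hence give different pairs.
\end{proof}

\paragraph{Query Algorithm.}
We list the triggers on $\lambda$ from bottom to top. Then we move a point up along $\lambda$,
keeping a list $Z$ of the rectangles that contain the position just above the point. We start at
$q_0$, where we obtain $Z$ from \PtEnc and the next horizontal side by point location. We repeat
the following step.
\begin{itemize}
\item If $Z\neq\emptyset$, walk to the next horizontal side, and stop if it lies above $Q$. If it
  is the bottom side of $S$, report $(S,S')$ for all $S'\in Z$ and add $S$ to $Z$. If it is the top
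  side of $S$, scan $Z$ and remove $S$.
\item If $Z=\emptyset$, jump to the lowest trigger on $\lambda$ strictly above the point, and let
  $Z$ consist of the rectangle of this trigger. Stop if there is no such trigger.
\end{itemize}

\begin{lemma}\label{lem:side}
  With $O(n)$ space, all \conf4-pairs can be reported in $O(\log n+k)$ time.
\end{lemma}
\begin{proof}
  A walking step keeps $Z$ correct and reports exactly the \conf4-pairs anchored at the point it
  reaches. Now suppose that $Z$ is empty. The next horizontal side on the line through $\lambda$,
  if any, is the bottom side of a rectangle $S$, and no other rectangle contains its point on the
  line. If this point is not on a trigger, the following side is a top side. It must be the top
  side of $S$, and just above it we are again outside all rectangles. By induction, no \conf4-pair
  is anchored between the current point and the next trigger, or the end of $\lambda$ if there is
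  none. Moreover, the point of that trigger lies in its own rectangle only. So the second step is
  correct too.

  The jumps move forward through the sorted list of triggers, and take $O(1+k)$ time in total by
  Lemma~\ref{lem:trigger}. A walking step to a bottom side takes $O(|Z|)$ time and reports
  $|Z|\geq1$ pairs. Initially $|Z|\leq k+1$, so $O(1+k)$ rectangles ever enter $Z$. Removing $S$
  takes constant time, plus constant time for each other member $S'$ of $Z$. The current point
  lies in $S\cap S'\cap Q$, so we can charge the latter cost to the output pair $\{S,S'\}$. A pair
  is charged only when the first of its rectangles is removed.
\end{proof}

We have now covered all five configurations. Every structure other than \RangeRep and \CornerEnc
has linear size. This proves our first theorem.

\begin{theorem}\label{thm:planar}
  Any $n$ axis-parallel rectangles can be stored on a pointer machine in $O(n\log n/\log\log n)$
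  space so that the $k$ pairs meeting inside an axis-parallel query rectangle can be reported in
  $O(\log n+k)$ time.
\end{theorem}

\subsection{Smaller Structures on a Word RAM}
Suppose now that the coordinates are integers that fit in a word of $w\geq\log n$ bits. The
following results are known, each with linear space. The reduction to rank space takes
$O(\log n/\log\log n)$ time~\cite{FW}. Point enclosure takes $O(\log n/\log\log n+K)$
time~\cite{SJ}. Orthogonal point location in rank space takes $O(\log\log n)$ time~\cite{Chan}.
For range reporting in rank space, Chan, Larsen and P\u{a}tra\c{s}cu~\cite[Theorem~2.1]{CLP} give
size $O(n\log^\eps n)$ with time $O(\log\log n+K)$, size $O(n\log\log n)$ with time
$O((1+K)\log\log n)$, and size $O(n)$ with time $O((1+K)\log^\eps n)$. It remains to shrink
\CornerEnc.

\begin{lemma}\label{lem:cornerram}
  On a word RAM, the queries of Lemma~\ref{lem:corner} can be answered in $O((1+K)\log\log n)$ time
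  with $O(n)$ space, or in $O(1+K)$ time with $O(n\log\log n)$ space.
\end{lemma}
\begin{proof}
  Use a complete binary tree in the proof of Lemma~\ref{lem:corner}, so that the sets $R(u)$ and
  $L(u)$ have total size $O(n)$. Each corner $p$ stores $O(\log n)$ bits indicating which sets on
  its path have a rectangle containing $p$. There are at most $K$ such sets, and we reach each in
  constant time by table lookup and shifts. Consider one of them, say $R(u)$. We walk at the height
  $y$ of $p$ from $x=+\infty$ to the left, until we pass $p$. Let $Y$ be the sorted array of the
  $y$-coordinates of the rectangles of $R(u)$. The first piece of the walk depends only on the
  predecessor of $y$ in $Y$, so we store this piece with each entry of $Y$.

  We find the predecessor with Willard's trie~\cite{Willard}. If $|Y|>\log n$, sample every
  $\lceil\log n\rceil$th entry. Store all prefixes of the binary representations of the samples in
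  a perfect hash table~\cite{FKS}, each with the indices in $Y$ of the smallest and the largest
  sample having that prefix. This takes $O(|Y|)$ space. Let $\pi$ be the longest stored prefix of
  $y$. Either $y$ is a sample, or all samples with prefix $\pi$ lie on the same side of $y$. In
  both cases, the index of the predecessor of $y$ differs by $O(\log n)$ from one of the two indices
  stored with $\pi$. Binary searches for the length of $\pi$ and for this difference take
  $O(\log\log n)$ time. If $|Y|\leq\log n$, we search $Y$ directly. This proves the first bound.

  The outcome of these searches is described by $O(\log\log n)$ bits: the length of $\pi$, the
  choice of the index, and the difference, or simply the position if $Y$ is short. As in monotone
  minimal perfect hashing~\cite{BBPV}, we store this description instead of searching. Doing so for
  every corner and each of the $O(\log n)$ sets on its path takes $O(n\log\log n)$ words, and each
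  predecessor is then found in constant time.
\end{proof}

Substituting these structures in the algorithms above gives the following.

\begin{theorem}\label{thm:ram}
  Let $0<\eps<1$ be a constant. On a word RAM, the planar problem can be solved with
  \begin{enumerate}
  \item size $O(n\log^\eps n)$ and query time $O(\log n/\log\log n+k)$, or
  \item size $O(n\log\log n)$ and query time $O(\log n/\log\log n+k\log\log n)$, or
  \item size $O(n)$ and query time $O(\log n/\log\log n+k\log^\eps n)$.
  \end{enumerate}
\end{theorem}

\section{Higher Dimensional Case}\label{sec:high}
In this section, we fix constants $d\geq3$ and $0<\delta<1$, and return to the pointer machine.
All coordinates are integers, and we identify an interval with the set of integers in it. A data
structure on $m$ boxes is \emph{efficient} if it has size $O(m^{1+\delta}\log^{d-3}m)$ and query
time $O(m^{1-\delta}\log^{d-3}m+K)$. Logarithms are taken to be at least one.

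\subsection{Reduction to Basic Instances}
\begin{definition}
  An \emph{instance} consists of red boxes, blue boxes, and one of the labels \emph{full},
  \emph{free}, \emph{red} and \emph{blue} for each axis. Let $s$, $s'$ and $q$ be the projections
  of a red box, a blue box and the query onto an axis. The axis \emph{accepts} the pair of boxes if
  \[
    \begin{array}{ll@{\qquad}ll}
      s\cap s'\cap q\neq\emptyset & \text{(full axis)}, & s\cap s'\neq\emptyset & \text{(free axis)},\\
      s\cap q\neq\emptyset & \text{(red axis)}, & s'\cap q\neq\emptyset & \text{(blue axis)}.
    \end{array}
  \]
  A query asks for the red-blue pairs accepted by all axes. An instance is \emph{basic} if it has no
  full axis. It is \emph{thin} if each full axis satisfies two conditions: (i) every integer is an
  endpoint of at most two boxes, and (ii) all red projections are points, or all blue projections
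  are points, or the query projection is promised to be a point.
\end{definition}

\begin{lemma}\label{lem:thin}
  If every thin instance has an efficient data structure, then so does our problem.
\end{lemma}
\begin{proof}
  Put $\iset$ in rank space, and make a red and a blue copy of it. On one axis, write $s=[a,b]$ for
  a red projection, $s'=[a',b']$ for a blue projection, and $q=[\alpha,\beta]$. Consider the three
  ways of replacing $(s,s',q)$ with
  \[
    (\{a\},\,[a'+1,b'],\,q),\qquad ([a+1,b],\,\{a'\},\,q),\qquad (s,\,s',\,\{\alpha\}).
  \]
  Choosing one of them for each axis gives $3^d$ thin instances of $2n$ boxes with all axes full.
  We query all of them.

  For copies of two different boxes, the numbers $a$, $a'$ and $\alpha$ are distinct. The first,
  second or third triple has a common point exactly when $s\cap s'\cap q\neq\emptyset$ and the
  largest of these numbers is $a$, $a'$ or $\alpha$, respectively. So we obtain just the output
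  pairs, each once in each of its two orders, and we keep one order. The two copies of a single box
  are accepted only if the third triple is chosen on every axis and the box contains the lowest
  corner of $Q$. There are at most $k+1$ such pairs, and we discard them.
\end{proof}

Next we remove the full axes with a hereditary segment tree~\cite{CEGS}, in which the query is
treated like a third interval. The tree costs no logarithmic factor, because both the size and the
query time decrease geometrically with the depth.

\begin{lemma}\label{lem:basic}
  If every basic instance has an efficient data structure, then so does every thin instance.
\end{lemma}
\begin{proof}
  We use induction on the number of full axes. Take a thin instance of $m$ boxes and one of its full
  axes. Partition this axis into the endpoints of the projections and the maximal gaps they leave,
  and build a balanced binary tree with these $O(m)$ intervals as leaves. Let $H(v)$ be the union
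  of the leaves below a node $v$. For the root, let $\iset(v)$ contain all boxes. For a node $v$
  with parent $u$, let $\iset(v)$ contain the boxes whose projections meet $H(v)$ but do not contain
  $H(u)$. Such a projection has an endpoint in $H(u)$. By condition~(i), $|\iset(v)|=O(m/2^i)$ for
  a node $v$ of depth $i$.

  We clip the projections of the boxes of $\iset(v)$ to $H(v)$, and form three instances from them.
  \begin{itemize}
  \item[(a)] Take all boxes, and make the axis free.
  \item[(b)] Take all red boxes and the blue boxes whose projections contain $H(v)$, and make the
    axis red.
  \item[(c)] Take the red boxes whose projections contain $H(v)$ and the blue boxes whose
    projections do not, and make the axis blue.
  \end{itemize}
  The other axes are unchanged, so these instances are thin and have efficient structures by
  induction. A query with projection $q$ visits the root and every node $v$ such that $q$ meets
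  $H(v)$ but does not contain $H(u)$ for the parent $u$. There are at most four such nodes at each
  depth. At $v$, we query (a) if $H(v)\subseteq q$, and both (b) and (c) otherwise.

  Consider a pair with original projections $s$ and $s'$. By construction, the axis accepts it in an
  instance queried at $v$ if and only if $s\cap s'\cap q$ meets $H(v)$, one of $s$, $s'$ and $q$
  contains $H(v)$, and none of them contains the interval of the parent of $v$. In that case, it is
  accepted in exactly one of the instances queried at $v$. By condition~(ii), $s\cap s'\cap q$ is
  empty or a single point $p$. In the latter case, the leaf containing $p$ is contained in $s$. So
  there is exactly one such node $v$, namely the highest node on the path to $p$ whose interval is
  contained in one of $s$, $s'$ and $q$. Hence the correct pairs are reported, once each.

  Up to a factor of $O(\log^{d-3}m)$, the size and the query time apart from $O(K)$ are
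  \[
    \sum_{i\geq0}2^i(m/2^i)^{1+\delta}=O(m^{1+\delta})\quad\text{and}\quad
    \sum_{i\geq0}(m/2^i)^{1-\delta}=O(m^{1-\delta}).\qedhere
  \]
\end{proof}

\subsection{Data Structure}
Fix a basic instance of $m$ boxes with $f$ free, $r$ red and $b$ blue axes, so that $f+r+b=d$. Each
axis now tests only whether two intervals meet. We can therefore apply Observation~\ref{obs:rank}
again and assume distinct endpoints. A red box and a blue box are \emph{adjacent} if they meet on
all free axes. This relation does not depend on the query. Let $X$ be the set of red boxes that meet
$Q$ on all red axes, and let $Y$ be the set of blue boxes that meet $Q$ on all blue axes. Our task
is to report the adjacent pairs in $X\times Y$.

\paragraph{Groups and Box Intersection: {\mdseries\BoxInt}.}
We recall a standard multilevel structure~\cite{CGbook}. An interval meets $[\alpha,\beta]$ if and
only if it contains $\alpha$ or has its lower endpoint in $(\alpha,\beta]$, and these cases exclude
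each other. A segment tree handles the first case and a range tree handles the second. Nesting these
trees over $j\geq0$ axes gives subsets of the boxes, called \emph{groups}, of total size
$O(m\log^jm)$. The set of boxes meeting $Q$ on these axes is a disjoint union of $O(\log^jm)$
groups, which are found in $O(\log^jm)$ time.

To list the boxes meeting $Q$ on $j\geq1$ axes, we form the groups for $j-1$ of the axes. For the
last axis, we store each group in an interval tree and in a search tree on the lower endpoints. This
structure, \BoxInt, has size $O(m\log^{j-1}m)$ and query time $O(\log^jm+K)$, and it tests emptiness
in $O(\log^jm)$ time. For $j=0$, \BoxInt is a plain list.

\paragraph{Pairs with a Fixed Set: {\mdseries\CorePair}.}
Assume that $f\geq1$. For a fixed set $U$ of red boxes, we want to list the adjacent pairs in
$U\times Y$. We cannot afford to store the neighbors in $U$ of every blue box. Instead we describe
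them by a constant number of pointers, using the multilevel ranges of Bentley and Maurer~\cite{BM}.

\begin{lemma}\label{lem:family}
  There is a family $\mathcal W$ of sets of red boxes such that each red box lies in
  $O(m^{\delta/2})$ sets, and the set of neighbors of each blue box is a disjoint union of $O(1)$
  sets of $\mathcal W$.
\end{lemma}
\begin{proof}
  For each free axis, order the red boxes by increasing lower endpoint, and also by decreasing upper
  endpoint. The set of neighbors of a blue box is an intersection of $2f$ prefixes, one from each
  order. Let $h=\lceil4d/\delta\rceil$ and $a=\lceil(m+1)^{1/h}\rceil$. A \emph{run} of an order
  consists of the boxes at the positions in $(ia^{j+1},\,ia^{j+1}+ca^j]$, for integers $i\geq0$,
  $0\leq j<h$ and $1\leq c<a$. Writing the length of a prefix in base $a$ splits the prefix into at
  most $h$ disjoint runs. Each box lies in at most $ha$ runs of an order. Let $\mathcal W$ consist of
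  all intersections of $2f$ runs, one from each order. Then each neighbor set is a disjoint union of
  at most $h^{2f}$ members, and each red box lies in at most $(ha)^{2f}=O(m^{\delta/2})$ members.
\end{proof}

The structure $\CorePair(U)$ stores each nonempty set $U\cap W$ with $W\in\mathcal W$ as a list.
Each blue box with a neighbor in $U$ gets a record pointing to the $O(1)$ lists that partition its
neighbors in $U$. We store these records in \BoxInt for the blue axes. A query finds the records of
the boxes in $Y$ and reads their lists. Every record found yields at least one pair, which gives the
following lemma.

\begin{lemma}\label{lem:corepair}
  $\CorePair(U)$ has size $O(|U|m^{\delta/2}+m\log^{\max\{b-1,0\}}m)$, and it lists the adjacent
  pairs in $U\times Y$ in $O(\log^bm+K)$ time.
\end{lemma}

\paragraph{Cores and Remainders: {\mdseries\CoreSplit}.}
Let $\tau=\lceil m^{1-\delta}\rceil$. We choose about $m/\tau$ fixed sets from which $X$ can be
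assembled, up to about $\tau$ boxes. Clusters with precomputed neighbors were used along a single
axis of $\mathbb{R}^3$ in~\cite{BGM}, and a similar split into whole and partial blocks underlies
the counting structures of~\cite{EHS}.

\begin{lemma}\label{lem:split}
  Let $r\geq1$. There are $O((m/\tau)\log^{r-1}m)$ sets of red boxes, called \emph{cores}, of total
  size $O(m\log^rm)$, and a data structure \CoreSplit of size $O(m\log^rm)$ with the following
  property. In $O(\log^rm+\tau\log^{r-1}m)$ time, it partitions $X$ into $O(\log^rm)$ cores and
  $O(\log^{r-1}m)$ further sets, called \emph{remainders}. The cores are given by pointers. Each
  remainder has at most $2\tau$ boxes and is given explicitly, with its endpoints sorted on every
  free axis.
\end{lemma}
\begin{proof}
  Form the groups of red boxes for the first $r-1$ red axes. For each group $G$, divide the last red
  axis into consecutively numbered \emph{slabs}, each containing $\tau$ endpoints of $G$, except that
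  the last may contain fewer. A slab stores the boxes of $G$ with an endpoint in it, together with
  their sorted endpoints on each free axis. For $S\in G$, let $\mathrm{lo}(S)$ and $\mathrm{hi}(S)$
  be the numbers of the slabs containing its lower and upper endpoints.

  A group with one slab has no cores. For any other group $G$, build a balanced binary tree on its
  $O(|G|/\tau)$ slabs, and give each node $v$ two cores. The first consists of the boxes whose slab
  $\mathrm{lo}(S)$ is below $v$. The second consists of the boxes assigned to $v$ when the tree is
  used as a segment tree for the ranges $\{i:\mathrm{lo}(S)<i<\mathrm{hi}(S)\}$. These cores have
  total size $O(|G|\log m)$. Since $\sum_G|G|=O(m\log^{r-1}m)$, the bounds on the number of cores and
  on the sizes follow.

  A query selects $O(\log^{r-1}m)$ disjoint groups. Let $G$ be one of them. Let $[\alpha,\beta]$ be
  the projection of $Q$ onto the last red axis, with $\alpha$ in slab $i$ and $\beta$ in slab $j$.
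  Put
  \[
    P=\{S\in G: i<\mathrm{lo}(S)<j\}\ \cup\ \{S\in G:\mathrm{lo}(S)<i<\mathrm{hi}(S)\}.
  \]
  The two parts are disjoint, and each is a disjoint union of $O(\log m)$ cores, found in
  $O(\log m)$ time. Every box of $P$ meets $[\alpha,\beta]$. Conversely, a box of $G$ meeting
  $[\alpha,\beta]$ has $\mathrm{lo}(S)\leq j$ and $\mathrm{hi}(S)\geq i$. If it is not in $P$, then
  $\mathrm{lo}(S)\in\{i,j\}$ or $\mathrm{hi}(S)=i$, so it is stored with slab $i$ or slab $j$. We
  obtain the remainder $(G\cap X)\setminus P$ in $O(\tau)$ time by filtering and merging the sorted
  lists of these two slabs.
\end{proof}

When $f,r,b\geq1$, our data structure consists of \CoreSplit for the red boxes, $\CorePair(U)$ for
every red core $U$, and the same structures with the two colors exchanged.

\begin{lemma}\label{lem:size}
  If $f,r,b\geq1$, the data structure has size $O(m^{1+\delta}\log^{d-3}m)$.
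\end{lemma}
\begin{proof}
  By Lemmas~\ref{lem:corepair} and~\ref{lem:split}, the structures for the red cores have size
  \[
    O\bigl(m^{1+\delta/2}\log^rm+(m/\tau)\log^{r-1}m\cdot m\log^{b-1}m\bigr)
    =O(m^{1+\delta}\log^{r+b-2}m).
  \]
  The same bound holds for the blue cores, and $r+b-2=d-f-2\leq d-3$.
\end{proof}

\subsection{Query Algorithm}
The adjacent pairs between two remainders are computed from scratch, by the classical segment tree
method for box intersections~\cite{SW}. We include the proof because we need the saving that comes
from sorted input.

\begin{lemma}\label{lem:offline}
  Let $f\geq1$. Given $N$ red and blue boxes whose endpoints are distinct and sorted on each of the
  $f$ free axes, we can list the adjacent pairs, once each, in $O(N\log^{f-1}N+K)$ time.
\end{lemma}
\begin{proof}
  For $f=1$, sweep the axis and keep the open intervals of each color in a doubly linked list. When
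  an interval opens, pair it with all open intervals of the other color. For $f>1$, pick a free
  axis. Two intervals on it meet if and only if one contains the lower endpoint of the other, and
  this cannot hold both ways. Build a segment tree on the axis. For each node $v$ and each color,
  recurse on the other $f-1$ axes with the boxes of that color assigned to $v$ and the boxes of the
  other color whose lower endpoints lie below $v$. A red-blue pair occurs in exactly one subproblem
  if it meets on the chosen axis, and in none otherwise. The subproblems have total size
  $O(N\log N)$. We obtain their sorted lists in $O(N\log N)$ time by distributing the endpoints in
  sorted order. The bound follows by induction.
\end{proof}

\paragraph{Case 1: There is No Free Axis.}
The answer is $X\times Y$. We store only \BoxInt for each color. We test whether $X$ and $Y$ are both
nonempty, and if so we list them and report their product. The size is $O(m\log^{d-1}m)$ and the
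query time is $O(\log^dm+K)$.

\paragraph{Case 2: There is a Free Axis, but No Red Axis or No Blue Axis.}
By symmetry, let $r=0$. Then $X$ is the set of all red boxes for every query, and we store only
$\CorePair(X)$. By Lemma~\ref{lem:corepair}, the size is $O(m^{1+\delta/2})$ and the query time is
$O(\log^dm+K)$.

\paragraph{Case 3: All Three Kinds of Axes Occur.}
We partition $X$ and $Y$ with \CoreSplit. Let $X_1$ and $Y_1$ be the unions of the selected cores,
and let $X_2$ and $Y_2$ be the unions of the remainders. We flag the boxes of $X_2$ for the duration
of the query, and proceed in three steps.
\begin{enumerate}
\item Query \CorePair for each selected red core. This reports the adjacent pairs in $X_1\times Y$.
\item Query \CorePair for each selected blue core. This lists the adjacent pairs in $X\times Y_1$.
  Report those whose red box is flagged, that is, those in $X_2\times Y_1$.
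\item Apply Lemma~\ref{lem:offline} to each combination of a red remainder and a blue remainder,
  after merging their sorted lists. This reports the adjacent pairs in $X_2\times Y_2$.
\end{enumerate}
The sets $X_1\times Y$, $X_2\times Y_1$ and $X_2\times Y_2$ partition $X\times Y$, so each answer is
reported exactly once.

\paragraph{Analysis of the Running Time.}
The structures in Cases 1 and 2 are efficient. In Case 3 we have $r,b\leq d-2$, so computing the two
partitions takes $O(\tau\log^{d-3}m)$ time. Every pair listed in Step~1 or Step~2 is an answer, even
if Step~2 discards it. Thus these steps take $O(\log^{r+b}m+K)=O(\tau+K)$ time. Step~3 takes
\[
  O(\log^{r-1}m\cdot\log^{b-1}m\cdot\tau\log^{f-1}m+K)=O(m^{1-\delta}\log^{d-3}m+K)
\]
time. Together with Lemma~\ref{lem:size}, this shows that every basic instance has an efficient data
structure. Lemmas~\ref{lem:thin} and~\ref{lem:basic} now give the following theorem.

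\begin{theorem}\label{thm:high}
  Let $d\geq3$ and $0<\delta<1$ be constants. Any $n$ axis-parallel boxes in $\mathbb{R}^d$ can be
  stored on a pointer machine in $O(n^{1+\delta}\log^{d-3}n)$ space so that the $k$ pairs meeting
  inside an axis-parallel query box can be reported in $O(n^{1-\delta}\log^{d-3}n+k)$ time.
\end{theorem}

\subsection{Optimality of the Trade-off}
We use the standard pointer machine model for reporting problems~\cite{ChaLB}. A data structure is a
directed graph of cells with a root, and its size is the number of cells. A cell has $O(1)$ outgoing
pointers and names at most one input box. A query starts at the root and follows pointers from cells
it has visited. For each output pair, it must visit a cell naming one of the two boxes. Its running
time is at least the number of visited cells, and all other computation is free.

We encode set intersection queries by segments in $\mathbb{R}^3$, and then apply the counting
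argument of Chazelle and Rosenberg~\cite{CR}, as Afshani and Nielsen~\cite{AN} do for set
intersection. Fix a constant $0<\gamma<\delta/2$, and let
\[
  u=\lceil n^{1-\delta+2\gamma}\rceil,\qquad g=\lfloor n^{\delta-\gamma}/8\rfloor,\qquad
  \ell=\lceil3/\gamma\rceil.
\]

\begin{lemma}\label{lem:sets}
  For all large $n$, there are sets $A_1,\ldots,A_g\subseteq\{1,\ldots,u\}$ of total size at most
  $n/2$ such that any two share at least $n^{1-\delta}/2$ elements, and no $\ell$ of them share
  $\ell$ elements.
\end{lemma}
\begin{proof}
  Put each element in each set independently with probability $p=n^{-\gamma}$. We have
  $p^2u\geq n^{1-\delta}$. By Chernoff bounds, with probability $1-o(1)$ every set has at most
  $2pu\leq4n^{1-\delta+\gamma}$ elements, and any two sets share at least $p^2u/2$ elements. The
  probability that some $\ell$ sets share $\ell$ elements is at most
  $g^\ell u^\ell p^{\ell^2}\leq n^{2\ell-\gamma\ell^2}\leq n^{-\ell}$.
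\end{proof}

For each $i$ and each $e\in A_i$, we create the two degenerate boxes
\[
  \{i\}\times[1,g]\times\{e\}\qquad\text{and}\qquad[1,g]\times\{i\}\times\{e\},
\]
and say that they have \emph{height} $e$. We add distant boxes to make the total exactly $n$. For
$i\neq j$, the query $Q_{ij}=\{i\}\times\{j\}\times[1,u]$ has one output pair of height $e$ for each
$e\in A_i\cap A_j$, and no others. For $d>3$, we set all further coordinates to zero.

\begin{theorem}\label{thm:lower}
  Let $d\geq3$, $0<\delta<1$ and $\eps>0$ be constants. A pointer machine data structure for our
  problem with query time $O(n^{1-\delta}+k)$ has size $\Omega(n^{1+\delta-\eps})$ in the worst case.
\end{theorem}
\begin{proof}
  Use the input above with $\gamma\leq\eps/2$, and let $M$ be the size of the structure. A query
  $Q_{ij}$ has $k\geq n^{1-\delta}/2$, so it visits at most $ck$ cells for a constant $c$. Call a set
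  of $\ell$ cells \emph{compact} if there is a cell from which each of them can be reached by
  following at most $8c\ell$ pointers. Since $c$, $\ell$ and the out-degree are constants, there are
  $O(M)$ compact sets.

  The pointers by which $Q_{ij}$ first reaches its cells form a rooted tree. For each
  $e\in A_i\cap A_j$, mark one cell of this tree that names a box of height $e$. A depth-first tour
  of the tree has length at most $2ck$. In the order of first visits, form
  $\lfloor k/\ell\rfloor\geq k/(2\ell)$ disjoint sets of $\ell$ consecutive marked cells. They occupy
  disjoint parts of the tour, so at least half of them occupy a part of length at most $8c\ell$. Each
  such set is compact, as witnessed by the highest cell of its part. Thus each query gives
  $\Omega(n^{1-\delta})$ compact sets.

  A compact set given by $Q_{ij}$ determines $\ell$ distinct heights, all of which lie in both $A_i$
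  and $A_j$. By Lemma~\ref{lem:sets}, it is given by fewer than $\ell^2$ queries. There are $g(g-1)$
  queries, so $M=\Omega(g^2n^{1-\delta})=\Omega(n^{1+\delta-2\gamma})$.
\end{proof}

The query time in Theorem~\ref{thm:high} is $O(n^{1-\delta'}+k)$ for every constant $\delta'<\delta$.
Applying Theorem~\ref{thm:lower} with $\delta'$ close to $\delta$ shows that no pointer machine
structure with this query time has size $O(n^c)$ for a constant $c<1+\delta$.

\end{document}
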